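\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[boxruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof for the Directed 2-Disjoint Shortest Paths Problem\\ and an Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{2-Disjoint Shortest Paths (2-DSP)} problem asks whether two given terminal pairs can be joined by shortest paths that have no vertex in common. For directed graphs in which every cycle has positive weight, Choudhary, Kumar and Saggi gave a randomized algorithm that decides this in $O(mn\log n)$ time and reports the paths in $O(mn^2\log n)$ time.

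We give a short, self-contained proof of their theorem, without the logarithmic factors. After two single-source shortest path computations, the algorithm fills two $n\times n$ tables, obtaining each entry from the entries of neighboring vertices. Its correctness rests on three identities. Two of them remove one end vertex from a path. The third concerns two paths with exactly two common vertices, and exchanges the segments between these vertices.

The same tables also give the least possible number of common vertices of the two shortest paths (\emph{Min-2-DSP}) in $O(mn^2)$ time. The bound of Choudhary, Kumar and Saggi for this problem is $O(m^2n^3)$.
\end{abstract}

\section{Introduction}

An instance of the \emph{2-Disjoint Shortest Paths (2-DSP)} problem consists of a graph $G=(V,E)$ with $n$ vertices and $m$ edges, weights $\ell:E\to\mathbb{R}$, and terminal pairs $(s_1,t_1)$ and $(s_2,t_2)$. A solution is a shortest $s_1$--$t_1$ path together with a shortest $s_2$--$t_2$ path that is vertex-disjoint from it.

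Eilam-Tzoreff~\cite{ET98} introduced the problem and solved it in polynomial time for undirected graphs. Akmal, Vassilevska Williams and Wein~\cite{AVW24} later decided it in linear time for undirected graphs and DAGs, by evaluating a polynomial over a field of characteristic two.

For general directed graphs the problem is NP-hard if all weights may be zero~\cite{FHW80}, so one assumes that every cycle has positive weight. B\'erczi and Kobayashi~\cite{BK17} found the first polynomial-time algorithm, for nonnegative weights. Choudhary, Kumar and Saggi~\cite{CKS26} adapted the algebraic method, allowed negative weights, and obtained $O(mn\log n)$ time for the decision and $O(mn^2\log n)$ time for reporting the paths. Cao, Qi and Wang~\cite{CQW26a} recently reduced both bounds to expected time $O(\min\{mn,n^{\omega+\varepsilon}\})$, where $\omega$ is the matrix multiplication exponent.

The last two results both rest on the recurrence of~\cite{CKS26}, which groups intersecting pairs of paths by their first intersection. This paper shows that the first intersection never has to be located. It is enough to look at what happens when a path grows by one vertex.

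\subsection{Our Contributions}

Our main contribution is a simpler proof of the main theorem of~\cite{CKS26}, in the following slightly stronger form. As in the earlier work, the algorithms are randomized and succeed with high probability.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
On directed graphs with real weights in which every cycle has positive weight, \textsf{2-DSP} can be decided in $O(mn)$ time. When a solution exists, one can be reported in $O(mn^2)$ time.
\end{restatable}

These running times also follow from~\cite{CQW26a}; what is new is the proof. It consists of Lemma~\ref{lem:tight} and Section~\ref{sec:2dsp}, and its only outside ingredients are the Bellman--Ford algorithm, finite field arithmetic and the Schwartz--Zippel lemma. It needs no all-pairs shortest path computation, and the direct evaluation of its recurrence already takes $O(mn)$ time.

The \emph{Min-2-DSP} problem asks for the least number of common vertices of a shortest $s_1$--$t_1$ path and a shortest $s_2$--$t_2$ path. For positive weights, \cite{CKS26} compute this number in $O(m^2n^3)$ time and report the paths in $O(m^2n^4)$ time. A short reduction to our algorithm improves both bounds.

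\begin{restatable}{theorem}{minthm}
\label{thm:min}
On directed graphs with real weights in which every cycle has positive weight, the optimum of \textsf{Min-2-DSP} can be computed in $O(mn^2)$ time, and an optimal pair of paths can be reported in $O(mn^3)$ time.
\end{restatable}

\subsection{Related Work}

Several ingredients of our proof come from earlier papers. Enumerating polynomials for 2-DSP, and their cancellation by exchanging subpaths in characteristic two, are due to~\cite{AVW24}. Subproblems made of a prefix of the first path and a suffix of the second, and a correction term for a shared edge, appear in~\cite{CKS26}, which is the closest work to ours. Both papers report a solution one vertex at a time, as we do. Following the second path backwards in its shortest path DAG goes back to~\cite{BK17}, and extending two paths one vertex at a time goes back to the algorithms for DAGs in~\cite{PS78,FHW80}. Our addition is the closed system of local identities in Section~\ref{sec:helper}.

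The algorithm of~\cite{CQW26a} evaluates the recurrence of~\cite{CKS26} as a triangular matrix computation. It reports the paths by differentiating arithmetic circuits and recursing across cuts. This is faster than our algorithm for reporting, and on dense graphs also for the decision.

For any fixed number of terminal pairs in directed graphs with positive weights, deterministic polynomial-time algorithms were found recently~\cite{CQW26b,Ami26,LRS26}. The one by Lochet, Ramanujan and Saurabh~\cite{LRS26}, presented for unit weights, is short, but none of the three is shown to reach the bounds of Theorem~\ref{thm:main}. For two pairs in planar digraphs, a deterministic near-linear algorithm is given in~\cite{NZ26}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the idea. Theorem~\ref{thm:main} is proved in Section~\ref{sec:2dsp} and Theorem~\ref{thm:min} in Section~\ref{sec:min}. Appendix~\ref{sec:omitted} contains a few routine verifications.

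\section{Preliminaries}
\label{sec:prelim}

Throughout, $G$ is directed and all its cycles have positive weight. Weights are added and compared in unit time. We discard loops, isolated non-terminal vertices, and all but one lightest edge among parallel edges; in particular $n=O(m)$. We assume that $t_i$ is reachable from $s_i$ for $i=1,2$, since otherwise there is no solution.

A path repeats no vertex and may consist of a single vertex. In an acyclic graph, every walk is a path. We write $P[u,v]$ for the segment of $P$ from $u$ to $v$, and $P\cdot Q$ for concatenation. If $v$ is an end of $P$, then $P-v$ is $P$ with $v$ removed. Two paths are \emph{disjoint} if they have no common vertex. (Appendix~\ref{sec:shared} covers the variant in which common terminals may be shared.)

For $i=1,2$, let $d_i(v)$ be the distance from $s_i$ to $v$, and let $G_i=(V,E_i)$, where
\[
E_i=\{(u,v)\in E:\ d_i(u)+\ell(u,v)=d_i(v)<\infty\}.
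\]
Two runs of the Bellman--Ford algorithm produce $G_1$ and $G_2$ in $O(mn)$ time. The following standard facts, proved in the appendix, are all that we use about the weights.

\begin{restatable}{lemma}{lemtight}
\label{lem:tight}
The graphs $G_1$ and $G_2$ have the following properties.
\begin{enumerate}
\item[(a)] The $s_i$--$t_i$ paths of $G_i$ are exactly the shortest $s_i$--$t_i$ paths of $G$.
\item[(b)] Both graphs are acyclic.
\item[(c)] If each of the two graphs has a path from $y$ to $x$, then they have the same paths from $y$ to $x$.
\end{enumerate}
\end{restatable}

\subsection{Enumerating Polynomials}

Each edge $e=(u,v)$ has a variable $z_e=z_{uv}$. For a path $P$, let $f(P)$ be the product of the variables of its edges, an empty product being $1$. A set of pairs of paths is \emph{enumerated} by the sum of $f(P)f(Q)$ over its members $(P,Q)$. Coefficients are always taken modulo two.

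We evaluate polynomials over a field $\F$ of size $2^q$, where $q=O(\log n)$. Like~\cite{AVW24,CKS26,CQW26a}, we charge unit time for a field operation; see Appendix~\ref{sec:prob}.

\begin{lemma}[Schwartz--Zippel~\cite{Sch80,Zip79}]
\label{lem:sz}
A non-zero polynomial of total degree at most $d$ over $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.
\end{lemma}

\section{Technical Overview}
\label{sec:overview}

\textbf{The earlier approach.}
The proof in~\cite{CKS26} starts from all pairs of shortest paths and subtracts the intersecting ones, grouped by the first vertex of the first path that lies on the second. That vertex can be anywhere. Each subproblem therefore sums over the whole graph and needs the enumerators of shortest paths between all pairs of vertices. The recurrence involves four families of polynomials indexed by quadruples of vertices and takes $O(m^2)$ time to evaluate. A further regrouping of the sums brings this down to $O(mn)$.

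\medskip\noindent
\textbf{Our approach.}
We grow a path $P$ forwards from $s_1$ and a path $Q$ backwards from $t_2$. Adding a vertex to a path can create only one new common vertex, namely the added one. So when we extend a disjoint pair by a new last vertex $x$ of $P$, the only bad outcome is a pair that meets exactly in $\{x\}$. We enumerate these bad pairs in the same way, now by adding a new first vertex $y$ to $Q$. This time the only bad outcome is a pair that meets exactly in $\{x,y\}$.

Here the process stops. In such a pair both paths run from $y$ to $x$, so the two segments can be exchanged, and the pairs cancel modulo two. The only survivors are those in which both segments are the edge $(y,x)$. Removing that edge leaves a disjoint pair, which we have already counted.

\section{2-DSP in Directed Graphs}
\label{sec:2dsp}

\begin{definition}
For $x,y\in V$, an \emph{$(x,y)$-pair} is a pair $(P,Q)$ in which $P$ is a path of $G_1$ from $s_1$ to $x$ and $Q$ is a path of $G_2$ from $y$ to $t_2$. The polynomials
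\[
A(x,y),\qquad B(x,y),\qquad\text{and, for $x\ne y$,}\quad C(x,y)
\]
enumerate the $(x,y)$-pairs whose set of common vertices is exactly $\emptyset$, $\{x\}$, and $\{x,y\}$, respectively.
\end{definition}

A disjoint $(x,y)$-pair has fewer than $n$ edges. It can be recovered from its monomial by following these edges from $s_1$ and from $y$. Hence no terms cancel in $A(x,y)$, and
\begin{equation}
\label{eq:nonzero}
A(x,y)\neq 0\quad\Longleftrightarrow\quad\text{a disjoint $(x,y)$-pair exists.}
\end{equation}
By Lemma~\ref{lem:tight}(a), deciding 2-DSP amounts to testing whether $A(t_1,s_2)\ne0$.

\subsection{Helper Polynomials}
\label{sec:helper}

\subsubsection*{I. Removing the Last Vertex of $P$}

Let $R(y)$ be the sum of $f(Q)$ over all paths $Q$ of $G_2$ from $y$ to $t_2$.

\begin{lemma}
\label{lem:one}
We have $A(s_1,y)+B(s_1,y)=R(y)$. For $x\ne s_1$,
\[
A(x,y)+B(x,y)=\sum_{(a,x)\in E_1}z_{ax}\,A(a,y).
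\]
\end{lemma}

\begin{proof}
The sum $A(x,y)+B(x,y)$ enumerates the $(x,y)$-pairs in which $P-x$ is disjoint from $Q$. If $x=s_1$, then $P$ is a single vertex and $Q$ is arbitrary. Otherwise $P$ has a last edge $(a,x)$, and $(P-x,Q)$ is a disjoint $(a,y)$-pair. Every disjoint $(a,y)$-pair with $(a,x)\in E_1$ arises exactly once in this way, because appending $(a,x)$ to a path of the acyclic graph $G_1$ gives a path.
\end{proof}

\subsubsection*{II. Removing the First Vertex of $Q$}

\begin{lemma}
\label{lem:two}
For $y\ne x$,
\[
B(x,y)+C(x,y)=\sum_{(y,b)\in E_2}z_{yb}\,B(x,b).
\]
\end{lemma}

\begin{proof}
The left side enumerates the $(x,y)$-pairs in which $P$ and $Q-y$ meet exactly in $\{x\}$. Since $Q$ contains $x\neq y$, it has a first edge $(y,b)$, and $(P,Q-y)$ is one of the pairs enumerated by $B(x,b)$. Every such pair with $(y,b)\in E_2$ arises exactly once, because $G_2$ is acyclic.
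\end{proof}

\subsubsection*{III. Pairs with Two Common Vertices}

This is the only step that uses Lemma~\ref{lem:tight}(c) or characteristic two.

\begin{lemma}
\label{lem:three}
For $y\ne x$,
\[
C(x,y)=
\begin{cases}
z_{yx}^2\,A(y,x)&\text{if }(y,x)\in E_1\cap E_2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $(P,Q)$ be an $(x,y)$-pair that meets exactly in $\{x,y\}$. As $P$ ends at $x$ and $Q$ starts at $y$, both paths visit $y$ before $x$. Exchange their segments from $y$ to $x$:
\[
P'=P[s_1,y]\cdot Q[y,x],\qquad Q'=P[y,x]\cdot Q[x,t_2].
\]
By Lemma~\ref{lem:tight}(c), $P'$ lies in $G_1$ and $Q'$ lies in $G_2$, and both are paths by acyclicity. The exchange does not alter the total number of times that any vertex or edge is used. So $(P',Q')$ also meets exactly in $\{x,y\}$, and it has the same monomial as $(P,Q)$. Exchanging again restores $(P,Q)$. Thus all pairs cancel modulo two, except those with $P[y,x]=Q[y,x]$.

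In such a pair the common segment contains no vertex besides $y$ and $x$. It is therefore the edge $(y,x)$, which must belong to $E_1\cap E_2$, and $(P-x,Q-y)$ is a disjoint $(y,x)$-pair. Conversely, if $(y,x)\in E_1\cap E_2$, then adding this edge to both paths of a disjoint $(y,x)$-pair gives, by acyclicity, two paths that meet exactly in $\{x,y\}$ and share that edge.
\end{proof}

\subsection{An $O(mn)$ Time Algorithm for 2-DSP}

Algorithm~\ref{alg:main} evaluates the three identities at a random point $\bar z$. A bar over a polynomial denotes its value at $\bar z$. We answer ``yes'' if and only if $\bar A(t_1,s_2)\ne0$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose $\bar z_e\in\F$ independently and uniformly for every edge $e$\;
Set $\bar R(t_2)=1$, and $\bar R(y)=\sum_{(y,b)\in E_2}\bar z_{yb}\bar R(b)$ for $y\ne t_2$ in reverse topological order of $G_2$\;
\ForEach{$x$ in topological order of $G_1$}{
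  \ForEach{$y$ in reverse topological order of $G_2$}{
    Set $T=\bar R(y)$ if $x=s_1$, and $T=\sum_{(a,x)\in E_1}\bar z_{ax}\,\bar A(a,y)$ otherwise\;
    Set $\bar B(x,y)=T$ if $y=x$, and $\bar B(x,y)=\sum_{(y,b)\in E_2}\bar z_{yb}\,\bar B(x,b)$ otherwise\;
    \lIf{$(y,x)\in E_1\cap E_2$}{subtract $\bar z_{yx}^{\,2}\,\bar A(y,x)$ from $\bar B(x,y)$}
    Set $\bar A(x,y)=T-\bar B(x,y)$\;
  }
}
\caption{\textsc{Fill-Tables}$(G_1,G_2,s_1,t_2)$}
\label{alg:main}
\end{algorithm}

\paragraph{Correctness and Running Time.}
The values $\bar R(y)$ are obtained by grouping paths according to their first edge. In the main loop, every entry is computed before it is read: $\bar A(a,y)$ and $\bar A(y,x)$ are read only when $a$, respectively $y$, is an in-neighbor of $x$ in $G_1$, and $\bar B(x,b)$ only when $b$ is an out-neighbor of $y$ in $G_2$.

By induction and Lemma~\ref{lem:one}, $T=\bar A(x,y)+\bar B(x,y)$. If $y=x$, both paths contain $x$, so $A(x,x)=0$ and $\bar B(x,x)=T$. If $y\ne x$, the value of $\bar B(x,y)$ is correct by Lemmas~\ref{lem:two} and~\ref{lem:three}. In both cases $\bar A(x,y)$ is then correct. By~\eqref{eq:nonzero} and Lemma~\ref{lem:sz}, the answer ``yes'' is never wrong, and an existing solution is missed with probability at most $n/|\F|$.

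With an adjacency matrix for $E_1\cap E_2$, the iteration for $(x,y)$ takes $O(1+\mathrm{indeg}(x)+\mathrm{outdeg}(y))$ time. The sum over all $x$ and $y$ is $O(n^2+mn)=O(mn)$.

\subsection{Reporting the Paths}
\label{sec:report}

The analysis of the tables used only properties (b) and (c) of Lemma~\ref{lem:tight}. Both properties survive when a vertex is deleted from $G_1$ and $G_2$ simultaneously, so we may rerun Algorithm~\ref{alg:main} after such deletions.

Suppose that $\bar A(t_1,s_2)\neq0$. We trace the first path backwards from $x=t_1$, maintaining the invariant that the current graphs contain a disjoint $(x,s_2)$-pair. While $x\ne s_1$, delete $x$ from both graphs and rerun Algorithm~\ref{alg:main}. Then replace $x$ by a remaining vertex $a$ such that $(a,x)$ was an edge of $G_1$ and $\bar A(a,s_2)\neq0$.

Any such $a$ restores the invariant, by~\eqref{eq:nonzero}. To see that one is found, let $(P,Q)$ be a pair given by the invariant, and let $a$ be the predecessor of $x$ on $P$. The pair $(P-x,Q)$ survives the deletion. So $A(a,s_2)\neq0$, and its value is non-zero with probability at least $1-n/|\F|$.

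After fewer than $n$ rounds we reach $x=s_1$, having traced an $s_1$--$t_1$ path $P_1$ of $G_1$. All vertices of $P_1$ except $s_1$ have been deleted. By the invariant, $G_2$ therefore has an $s_2$--$t_2$ path that avoids $P_1$, and a graph search finds one. Both paths are shortest by Lemma~\ref{lem:tight}(a). The total time is $O(mn^2)$, and the total failure probability is at most $n^2/|\F|$. This completes the proof of the main theorem.

\mainthm*

\section{Min-2-DSP in Directed Graphs}
\label{sec:min}

We combine two standard devices: duplicating vertices, and recording a cost in the exponent of an extra variable. Let $k^*$ be the optimum. First attach four new terminals by zero-weight edges into $s_1,s_2$ and out of $t_1,t_2$. This leaves $k^*$ unchanged and ensures that no terminal lies on both paths.

Let $G^+$ have two copies $v^0,v^1$ of every vertex $v$. For every edge $(u,v)$, it has the four edges $(u^i,v^j)$, each of weight $\ell(u,v)$. The terminals of $G^+$ are the $0$-copies of the terminals. An edge has \emph{cost} $1$ if it enters a $1$-copy, and cost $0$ otherwise.

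\begin{lemma}
All cycles of $G^+$ have positive weight, and the least total cost of a solution to 2-DSP in $G^+$ is $k^*$.
\end{lemma}

\begin{proof}
Walks of $G^+$ project to walks of $G$ of the same weight, and a walk of $G$ lifts to $G^+$ with any choice of copies. So cycles of $G^+$ have positive weight. A walk of minimum weight in $G$ is a path, so the shortest paths of $G^+$ between terminals are exactly the lifts of those of $G$.

A solution in $G^+$ uses both copies of every vertex common to its two projections, so it costs at least $k^*$. Conversely, take an optimal pair in $G$. Lift it using $0$-copies everywhere, except that the second path uses $1$-copies at the common vertices. This gives a solution of cost $k^*$.
\end{proof}

Run Algorithm~\ref{alg:main} for $G^+$ over the ring $\F[\tau]$, replacing $\bar z_e$ by $\bar z_e\tau^{\mathrm{cost}(e)}$. Lemmas~\ref{lem:one}--\ref{lem:three} are polynomial identities, so they remain valid under this substitution. Every entry has degree $O(n)$ in $\tau$. The algorithm only adds entries and multiplies them by monomials, so it takes $O(mn^2)$ time.

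The coefficient of $\tau^k$ in $\bar A(x,y)$ is the value at $\bar z$ of the polynomial enumerating the disjoint $(x,y)$-pairs of cost $k$. As in~\eqref{eq:nonzero}, this polynomial is non-zero exactly when such a pair exists. Hence, with high probability, $k^*$ is the lowest exponent of $\tau$ that occurs in $\bar A(t_1,s_2)$.

To report the paths, follow Section~\ref{sec:report} with a budget $k$, initially $k^*$. The invariant is now that the current graphs contain a disjoint $(x,s_2)$-pair of cost $k$. In each round, choose $a$ so that $\tau^{k-\mathrm{cost}(a,x)}$ occurs in $\bar A(a,s_2)$, and decrease $k$ by $\mathrm{cost}(a,x)$. As before, the predecessor of $x$ in a pair given by the invariant qualifies with high probability. At the end, take a cheapest $s_2$--$t_2$ path that avoids $P_1$ in the DAG $G_2$. The two paths cost at most $k^*$ in total, so their projections are optimal. There are $O(n)$ rounds, and we obtain the following result.

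\minthm*

\appendix
\section{Omitted Proofs}
\label{sec:omitted}

\lemtight*

\begin{proof}
Let $W$ be a walk of $G$ from $y$ to $x$, where $d_i(y)<\infty$. Summing $d_i(v)-d_i(u)\le\ell(u,v)$ over its edges gives
\[
d_i(x)-d_i(y)\le\ell(W),\qquad\text{with equality if and only if $W$ lies in $G_i$.}
\]
Taking $y=s_i$ and $x=t_i$ proves (a). A cycle of $G_i$ would have weight zero, which proves (b). For (c), we may assume $y\ne x$. If $G_i$ has a path from $y$ to $x$, then $d_i(y)<\infty$ and the lower bound above is attained. So the $y$--$x$ paths of $G_i$ are exactly the shortest $y$--$x$ paths of $G$, and this set does not depend on $i$.
\end{proof}

\subsection{Success Probability and Field Arithmetic}
\label{sec:prob}

Let $N=O(n)$ be the number of vertices of the graph on which Algorithm~\ref{alg:main} is first run. Each of our procedures runs it at most $N$ times, with fresh random values. A run can fail only if one particular non-zero polynomial of degree less than $N$ vanishes. So for any constant $c$, choosing $|\F|\ge N^{c+2}$ bounds the total failure probability by $N^{-c}$.

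For an explicit field, take the least $q$ of the form $2\cdot3^j$ with $2^q\ge N^{c+2}$. The polynomial $X^q+X^{q/2}+1$ is then irreducible over $\F_2$~\cite[Chapter~1]{vL99}, and we compute modulo this polynomial. An addition is an XOR of $O(1)$ words, and a multiplication takes $O(\log n)$ shifts and XORs. Thus, even without unit-time field operations, Section~\ref{sec:2dsp} gives the bounds $O(mn\log n)$ and $O(mn^2\log n)$ of~\cite{CKS26}.

\subsection{Shared Terminals}
\label{sec:shared}

The formal definition in~\cite{CKS26} lets two distinct paths share a vertex that is a terminal of both pairs. This variant reduces to ours, apart from the trivial case in which all four terminals coincide. Subdivide each edge between two shared terminals into two edges of half the weight. Then replace each shared terminal by two copies with the same incident edges, and give one copy to each pair.

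A shortest path between terminals of the new graph projects to a minimum-weight walk of the old graph, which is a path. It therefore contains only its own copy of each shared terminal. So the solutions in the new graph correspond to the pairs of shortest paths that share only common terminals. The subdivision rules out the pair in which both paths are the same single edge.

\end{document}
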